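# Non-collision for generalized $G$-Wishart processes from the width of one block

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Mi, Song and Yang proved that the eigenvalues of a generalized Wishart process under $G$-expectation never collide and solve a Dyson-type $G$-SDE. We give a short proof that applies Itô's formula to the logarithm of a single gap, the width of a maximal colliding block. The three-particle computation at the centre of the earlier proofs disappears. So does the hypothesis it required, that $g^2h^2$ be convex or $C^{1,1}$.

## 1. The theorem

Fix $0<\underline\sigma\le\overline\sigma$ and put
$$\mathfrak g(a)=\tfrac12(\overline\sigma^2a^+-\underline\sigma^2a^-),\qquad G_d(Q)=\mathfrak g(\operatorname{tr}Q)\quad(Q\in\mathbb S_d),$$
where $\mathbb S_d$ is the space of real symmetric $d\times d$ matrices. Let $B=(B^{ij})_{i,j\le N}$ be the canonical $G_{N^2}$-Brownian motion, and let $A=\langle B^{11}\rangle$. Write $\hat{\mathbb E}=\sup_{P\in\mathscr P}E_P$, where $\mathscr P$ is the usual weakly compact representing family. *Quasi-surely* (q.s.) means $P$-a.s. for every $P\in\mathscr P$.

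Let $g,h,b:\mathbb R\to\mathbb R$ be continuous functions, acting on matrices through the spectrum. A *generalized $G$-Wishart process* is a continuous adapted $\mathbb S_N$-valued solution of
$$dX=g(X)\,dB\,h(X)+h(X)\,dB^\top g(X)+b(X)\,dA,\qquad t\ge0. \tag{1}$$
As in [LMSY], such a solution is taken as given. Let $\lambda_1\le\dots\le\lambda_N$ be its eigenvalues, which are continuous in $t$, and let $u_1,\dots,u_N$ be corresponding orthonormal eigenvectors. Set
$$H(x,y)=g^2(x)h^2(y)+g^2(y)h^2(x),\qquad \tau=\inf\{t:\lambda_i(t)=\lambda_j(t)\text{ for some }i\ne j\}.$$

**Theorem 1.** *Suppose that $b,g^2,h^2$ are locally Lipschitz and that $X_0$ has distinct eigenvalues.*

**(a)** *$\tau=\infty$ quasi-surely.*

**(b)** *Put $\bar B^i=\int_0^\cdot u_i^\top dB\,u_i$. Under every $P\in\mathscr P$, for $t\ge0$ and $i=1,\dots,N$,*
$$d\lambda_i=2g(\lambda_i)h(\lambda_i)\,d\bar B^i+\Big(b(\lambda_i)+\sum_{j\ne i}\frac{H(\lambda_i,\lambda_j)}{\lambda_i-\lambda_j}\Big)\,dA,\qquad \langle\bar B^i,\bar B^j\rangle=\delta_{ij}A. \tag{2}$$

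**(c)** *If $X_t$ has a quasi-continuous version for each $t\in[0,T]$, then on $[0,T]$ the process $\bar B$ is a $G_N$-Brownian motion and (2) holds quasi-surely as a $G$-SDE.*

### Previous results

The main theorem of Li, Mi, Song and Yang [LMSY, Theorem 1.1] has these conclusions under stronger hypotheses: $b,g^2,h^2$ are globally Lipschitz, and
$$g^2h^2\text{ is convex or belongs to }C^{1,1}(\mathbb R). \tag{$*$}$$
The classical case $\underline\sigma=\overline\sigma$, under the same hypotheses on the coefficients, is due to Graczyk and Małecki [GM13, Theorems 3 and 5]. They note that $(*)$ can be dropped when $N=2$. Their later theory [GM14] replaces $(*)$ by a three-particle inequality, their condition (A3).

The simplest earlier route that I know to non-collision in this generality is to run the argument of [GM13] under each $P$. It applies McKean's argument [McK] to
$$\sum_{i<j}\log(\lambda_j-\lambda_i).$$
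The drift of this process contains a singular sum over triples of eigenvalues. That sum has to be symmetrized, and then split by an algebraic identity into bounded terms and second divided differences of $g^2h^2$, which $(*)$ controls. The proof in [LMSY] needs the same computation. Following [AGZ], it also uses a confining Lyapunov function, Gronwall's inequality and the Borel–Cantelli lemma.

### What is new

We use only $\log(\lambda_l-\lambda_k)$, where $\lambda_k,\dots,\lambda_l$ is a maximal block that collapses at time $\tau$. Eigenvalues inside the block push its ends apart, so their terms can be discarded. Eigenvalues outside the block stay at a positive distance, so their terms are bounded. No cancellation among triples is needed, and there is no induction, time change or growth estimate. This removes $(*)$ for every $N$, in the classical theorem of [GM13] as well.

The new argument is Section 3. Its two-particle identity (4) appears in [GM13]. Isolating a collapsing block is an established device for excluding multiple collisions; see Cépa and Lépingle [CL], who use the sum of squared distances in the block, and [LMS]. The width of a block appears in [Ma] as a "detector" in the study of boundary local times.

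Sections 2 and 4 use standard tools and are included to make the proof complete. The appendix, which Theorem 1 does not need, gives a brief proof of the general high-dimensional limit theorems of [LMSY].

## 2. The equation before the first collision

In this section and the next, fix $P\in\mathscr P$. Under $P$, the process $B$ is a continuous martingale and $G$-stochastic integrals are Itô integrals [DHP, STZ]. The covariance set of $G_{N^2}$ is $\{sI:\underline\sigma^2\le s\le\overline\sigma^2\}$, so [P, Chapter 3]
$$\langle B^{ij},B^{kl}\rangle=\delta_{ik}\delta_{jl}A,\qquad 0\le dA\le\overline\sigma^2dt. \tag{3}$$

Let $\mathcal U\subset\mathbb S_N$ be the open set of matrices with simple spectrum. On $\mathcal U$, the eigenvalues $\lambda_i$ and the projections $\Pi_i=u_iu_i^\top$ are smooth functions of the matrix. The $u_i$ are locally smooth up to sign, and we choose the signs measurably. For $E\in\mathbb S_N$, differentiating $(X+sE)u_i=\lambda_iu_i$ in $s$ gives Hadamard's formulas
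$$\lambda_i'=u_i^\top Eu_i,\qquad u_i'=\sum_{j\ne i}\frac{u_i^\top Eu_j}{\lambda_i-\lambda_j}\,u_j,\qquad \lambda_i''=2\sum_{j\ne i}\frac{(u_i^\top Eu_j)^2}{\lambda_i-\lambda_j}.$$

We work on $[0,\tau)$. To localize, let $\tau_n$ be the first time that $t\ge n$, or $|X_t|\ge n$, or some gap is at most $1/n$. Put $dY_{ij}=u_i^\top dX\,u_j$. Itô's formula reads
$$d\lambda_i=dY_{ii}+\sum_{j\ne i}\frac{d\langle Y_{ij}\rangle}{\lambda_i-\lambda_j}.$$
Put $d\beta_{ij}=u_i^\top dB\,u_j$, so that $\beta_{ii}=\bar B^i$. By (3) and orthonormality, $\langle\beta_{ij},\beta_{kl}\rangle=\delta_{ik}\delta_{jl}A$. By (1),
$$dY_{ij}=g(\lambda_i)h(\lambda_j)\,d\beta_{ij}+h(\lambda_i)g(\lambda_j)\,d\beta_{ji}+\delta_{ij}\,b(\lambda_i)\,dA.$$
Hence $d\langle Y_{ij}\rangle=H(\lambda_i,\lambda_j)\,dA$ for $i\ne j$, and (2) holds on $[0,\tau)$.

## 3. No collision

We use McKean's observation: *a continuous local martingale $M$ on $[0,\tau)$ with $M_0=0$ almost surely does not tend to $-\infty$ as $t\uparrow\tau$.* Indeed, by optional stopping, $M$ reaches $-r$ before $m$ with probability at most $m/(m+r)$. Let $r\to\infty$ for each integer $m\ge1$. It follows that almost every path that is bounded above is bounded below. A continuous path tending to $-\infty$ would be bounded above but not below.

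Write $f[x,y]=\dfrac{f(y)-f(x)}{y-x}$, and let
$$F_j(x)=\frac{H(x,\lambda_j)}{x-\lambda_j}$$
be the force exerted by $\lambda_j$ at the point $x$.

Fix $k<l$ and put $D=\lambda_l-\lambda_k$. By (2), the mutual repulsion of $\lambda_k$ and $\lambda_l$ contributes $2H(\lambda_k,\lambda_l)/D$ to the drift of $D$. Also,
$$d\langle D\rangle=4\big((g^2h^2)(\lambda_k)+(g^2h^2)(\lambda_l)\big)\,dA.$$
In Itô's formula for $\log D$, these two terms combine to
$$\frac{2}{D^2}\Big(H(\lambda_k,\lambda_l)-(g^2h^2)(\lambda_k)-(g^2h^2)(\lambda_l)\Big)=-2\,g^2[\lambda_k,\lambda_l]\;h^2[\lambda_k,\lambda_l]. \tag{4}$$
So there is a continuous local martingale $M^{kl}$ on $[0,\tau)$, starting at $0$, such that
$$d\log(\lambda_l-\lambda_k)=dM^{kl}+R_{kl}\,dA, \tag{5}$$
where
$$R_{kl}=b[\lambda_k,\lambda_l]-2\,g^2[\lambda_k,\lambda_l]\;h^2[\lambda_k,\lambda_l]+\sum_{j\ne k,l}F_j[\lambda_k,\lambda_l].$$

Now take a path on which $\tau<\infty$ and (5) holds for all pairs $k<l$. Choose a maximal colliding block for this path, that is, $k<l$ with
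$$\lambda_{k-1}(\tau)<\lambda_k(\tau)=\lambda_l(\tau)<\lambda_{l+1}(\tau),$$
where $\lambda_0=-\infty$ and $\lambda_{N+1}=+\infty$. On $[0,\tau]$ all eigenvalues stay in a compact interval. We check that each term of $R_{kl}$ is bounded below on $[0,\tau)$.

- **The first two terms** are bounded, because $b,g^2,h^2$ are locally Lipschitz.
- **If $k<j<l$,** then $H\ge0$ gives $F_j(\lambda_k)\le0\le F_j(\lambda_l)$. Hence $F_j[\lambda_k,\lambda_l]\ge0$.
- **If $j<k$ or $j>l$,** then the distance from $\lambda_j$ to the interval $[\lambda_k,\lambda_l]$ is continuous and positive on the compact set $[0,\tau]$. It is therefore bounded away from $0$. As $H$ is locally Lipschitz, $F_j$ is Lipschitz on $[\lambda_k,\lambda_l]$, uniformly in $t$. Hence $F_j[\lambda_k,\lambda_l]$ is bounded.

Since $A_\tau<\infty$, the integral $\int_0^tR_{kl}\,dA$ is bounded below for $t<\tau$. But $\log(\lambda_l-\lambda_k)\to-\infty$ as $t\uparrow\tau$, so (5) forces $M^{kl}_t\to-\infty$. Thus, up to a null set,
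$$\{\tau<\infty\}\subset\bigcup_{k<l}\{M^{kl}_t\to-\infty\text{ as }t\uparrow\tau\}.$$
The right side is a finite union of $P$-null sets. Since $P\in\mathscr P$ was arbitrary, (a) follows, and Section 2 then gives (b). ∎

## 4. The noise is a $G$-Brownian motion

Recall that $M_G^2(0,T)$ is the completion, in the norm $(\hat{\mathbb E}\int_0^T|\eta_t|^2dt)^{1/2}$, of the step processes with $\eta_t\in L^2_G(\Omega_t)$. We use the following general facts.

**(G1)** [DHP] A bounded $\mathcal B(\Omega_t)$-measurable variable with a quasi-continuous version belongs to $L_G^2(\Omega_t)$. If $\xi_n\in L^1_G(\Omega)$ and $\xi_n\downarrow0$ q.s., then $\hat{\mathbb E}\xi_n\to0$.

**(G2)** [P, Chapters 3 and 4] Integrals of $M_G^2$ processes against $B$ are symmetric $G$-martingales with values in $L_G^2(\Omega_t)$. For each $a\in\mathbb R$, the process $\frac a2A_t-\mathfrak g(a)t$ is a $G$-martingale.

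**(G3)** (Lévy's characterization [HJL]) Let $M$ be an $N$-dimensional symmetric $G$-martingale with $M_0=0$ and $M_t\in L_G^2(\Omega_t)^N$. Suppose that $\hat{\mathbb E}_s|M_t-M_s|^2\le C(t-s)$ for $s\le t$, and that $\frac12\operatorname{tr}(Q\langle M\rangle_t)-G_N(Q)t$ is a $G$-martingale for each $Q\in\mathbb S_N$. Then $M$ is a $G_N$-Brownian motion.

*Proof of (c).* Let $\phi\in C_c^\infty(\mathbb S_N)$. By (G1), $\phi(X_t)\in L_G^2(\Omega_t)$ for $t\le T$. The coefficients in Itô's formula for $\phi(X)$ are bounded, so (3) gives
$$\hat{\mathbb E}|\phi(X_t)-\phi(X_s)|^2\le C|t-s|\qquad(s,t\le T).$$
The step approximations of $\phi(X)$ therefore converge, and $\phi(X)\in M_G^2(0,T)$.

Choose $\chi_n\in C_c^\infty(\mathcal U)$ with $0\le\chi_n\uparrow1$ on $\mathcal U$. The entries of $(\chi_n\Pi_i)(X)$ lie in $M_G^2(0,T)$, and $\Pi_i$ has Frobenius norm $1$. By (a), (G1) and dominated convergence in $t$,
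$$\hat{\mathbb E}\int_0^T|\Pi_i(X_t)-(\chi_n\Pi_i)(X_t)|^2\,dt\le\int_0^T\hat{\mathbb E}\big[1-\chi_n(X_t)\big]\,dt\longrightarrow0.$$
By (G2), $\bar B^i=\int_0^\cdot\operatorname{tr}(\Pi_i(X)\,dB)$ is a symmetric $G$-martingale on $[0,T]$ with values in $L_G^2(\Omega_t)$.

To apply (G3), continue $\bar B^i$ after time $T$ by the increments of $B^{ii}$. Then $\langle\bar B\rangle_t=A_tI_N$ for all $t$. Consequently $\hat{\mathbb E}_s|\bar B_t-\bar B_s|^2\le N\overline\sigma^2(t-s)$, and
$$\tfrac12\operatorname{tr}(Q\langle\bar B\rangle_t)-G_N(Q)t=\tfrac12(\operatorname{tr}Q)A_t-\mathfrak g(\operatorname{tr}Q)\,t$$
is a $G$-martingale by (G2). So $\bar B$ is a $G_N$-Brownian motion.

Finally, before time $\tau_n$ each integrand in (2) equals $\psi(X)$ for some $\psi\in C_c(\mathcal U)$, and $\psi(X)\in M_G^2(0,T)$ by uniform approximation. Since $\tau_n\uparrow\infty$ q.s., the integrals in (2) exist as localized $G$-integrals in the sense of [LP]. By (b), equation (2) holds quasi-surely. This completes the proof of Theorem 1. ∎

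## 5. An example outside the earlier theorems

Take $N=3$, $b=0$, $h=1$ and $g(x)=\sqrt{2-\min(|x|,1)}$. Then $(*)$ fails. The function $g$ is Lipschitz, so $X\mapsto g(X)$ is Lipschitz for the Frobenius norm and (1) is well posed [P, Chapter 5].

At $\lambda=(-\varepsilon,0,\varepsilon)$ with $0<\varepsilon<1$,
$$R_{12}=R_{23}=-\frac2{\varepsilon^2},\qquad R_{13}=\frac{4-\varepsilon}{\varepsilon^2}.$$
The drift of $\sum_{i<j}\log(\lambda_j-\lambda_i)$ is the sum of these, namely $-1/\varepsilon$. The lower bound on which the earlier proofs rest is therefore false here. For this block our proof uses only $R_{13}$, which is positive.

## Appendix. The high-dimensional limit

We recover [LMSY, Theorems 1.8 and 1.9]. The scheme is the usual one [RS, SYY]. The Hölder-modulus estimates used in [LMSY] can be omitted, because the martingale terms tend to zero uniformly.

For each $N$, let $\lambda^N$ be a non-exploding, non-colliding solution of (2) on $[0,T]$ with continuous coefficients $g_N,h_N,b_N$ and corresponding kernel $H_N$. All these systems are defined on one space and share the process $A$. Put $L_N(t)=\frac1N\sum_i\delta_{\lambda_i^N(t)}$.

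Call $f\in C^2(\mathbb R)$ *admissible* if:

- $f'b_N$ and $NH_N(x,y)f'[x,y]$ are bounded uniformly in $N$, where $f'[x,x]=f''(x)$;
- $\sum_N(\|f'g_Nh_N\|_\infty^2/N)^m<\infty$ for some integer $m\ge1$.

The first set of hypotheses below follows from Assumption 2 of [LMSY].

**Theorem 2.** *Suppose that some sequence $(f_k)$ of admissible functions is dense in $C_0(\mathbb R)$. Suppose also that some admissible $\varphi\ge0$ tends to $\infty$ at infinity and satisfies $\sup_N\langle\varphi,L_N(0)\rangle<\infty$. Then quasi-surely $(L_N)$ is relatively compact in $C([0,T],\mathbf P(\mathbb R))$.*

*Suppose further that $b_N\to b_\infty$ and $NH_N\to H_\infty$ uniformly, where $|b_\infty(x)|\le C(1+x^2)$ and $|H_\infty(x,y)|\le C(1+|x|)(1+y^2)$. Then quasi-surely every limit point $\mu$ satisfies, for all $z\in\mathbb C\setminus\mathbb R$ and $t\le T$,*
$$\int\frac{\mu_t(dx)}{z-x}=\int\frac{\mu_0(dx)}{z-x}+\int_0^t\!\!\iint\Big[\frac{b_\infty(x)}{(z-x)^2}+\frac{H_\infty(x,y)}{(z-x)(z-y)^2}\Big]\mu_s(dx)\mu_s(dy)\,dA_s. \tag{6}$$

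*Proof.* Fix $P$. Itô's formula and the symmetry of $H_N$ give
$$\langle f,L_N(t)\rangle=\langle f,L_N(0)\rangle+M_f^N(t)+\int_0^t\langle K_f^N,L_N(s)^{\otimes2}\rangle\,dA_s, \tag{7}$$
where
$$K_f^N(x,y)=f'(x)b_N(x)+\tfrac N2H_N(x,y)f'[x,y]+\tfrac12H_N(x,x)f''(x).$$
Here $M_f^N$ is a local martingale with $\langle M_f^N\rangle_T\le4\overline\sigma^2T\|f'g_Nh_N\|_\infty^2/N$.

If $f$ is admissible, then $K^N_f$ is bounded uniformly in $N$. The Burkholder–Davis–Gundy inequality gives $\sum_NE_P\sup_t|M_f^N|^{2m}<\infty$, so $M_f^N\to0$ uniformly, almost surely. By (7), the functions $\langle f,L_N(\cdot)\rangle$ are then equicontinuous. Fix a path on which this holds for $\varphi$ and all $f_k$.

On this path $\sup_{N,t}\langle\varphi,L_N(t)\rangle<\infty$, so all the $L_N(t)$ lie in one weakly compact set. On that set, $\sum_k2^{-k}(1\wedge|\langle f_k,\mu-\nu\rangle|)$ metrizes weak convergence. The Arzelà–Ascoli theorem gives relative compactness.

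Now take $f(x)=(z-x)^{-1}$. By symmetry, $K_f^N$ may be replaced in (7) by
$$\frac{b_N(x)}{(z-x)^2}+\frac{NH_N(x,y)}{(z-x)(z-y)^2}+\frac{H_N(x,x)}{(z-x)^3}.$$
For large $N$ we have $2g_N^2(x)h_N^2(x)=H_N(x,x)\le C'(1+|x|)^3/N$. So this kernel converges uniformly to the bounded continuous kernel in (6). The same bound gives $E_P\sup_t|M_f^N|^2=O(N^{-2})$.

Hence almost surely $M_f^N\to0$ uniformly, for every $z$ in a countable dense set. Passing to the limit in (7) along any convergent subsequence proves (6) for these $z$. Both sides of (6) are continuous in $z$, so it holds for all non-real $z$. ∎
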